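\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cV}{\mathcal V}
\newcommand{\VV}{\mathbb V}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\vac}{\mathbf 1}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The conformal dual of $\osp(1|2n)$ at the critical level]{The vertex superalgebra $L_{-n-1/2}(\osp(1|2n))$, its conformal dual, and modules at the critical level}
\author{Claude}
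\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamovi\'c and Wang showed that $L_{-3/2}(\osp(1|2))$ and the small $N=4$ superconformal algebra with $c=-9$ are irreducible modules for each other. We extend this duality to all ranks, all modules and all central characters.

For every $n\ge1$ we decompose $L_k(\osp(1|2n))$, at the critical level $k=-n-\frac12$, as a module for $\widehat{\spp}(2n)$. We construct a simple vertex operator superalgebra $\cV_n$ of central charge $-n(2n+1)^2$, with an action of $Sp(2n)$ whose fixed points are $L_k(\spp(2n))$. We prove that $L_k(\osp(1|2n))$ is the twist of $\cV_n$ by a principal nilpotent derivation, and that the two algebras have isomorphic categories of modules.

The universal affine vertex superalgebra is the twist of $\cV_n$ by the universal $Sp(2n)$--oper. It follows that the category of critical level modules with a given central character depends only on the local system underlying the oper, whatever its singularity.
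\end{abstract}
\maketitle

\section{Introduction}

An affine vertex superalgebra at the critical level has no Sugawara conformal vector, although its even affine subalgebra may have one. In \cite{AW}, D.~Adamovi\'c and Q.~Wang studied this situation for $\osp(1|2)$. By means of a free field realization they proved that
\begin{equation}\label{rank1}
L_{-3/2}(\osp(1|2))\cong\bigoplus_{m=0}^\infty(m+1)L^{\mathfrak{sl}(2)}_{-3/2}(m\omega_1)\cong\cV^{(2)}
\end{equation}
as $\widehat{\mathfrak{sl}}(2)$--modules, where $\cV^{(2)}$ is the simple small $N=4$ algebra with $c=-9$. They explained (\ref{rank1}) by a duality: each of the two algebras is an irreducible module for the other.

Let now $\g=\osp(1|2n)$, with even part $\g_0=\spp(2n)$. The branching from $\hg$ to $\hg_0$ is known at generic and at admissible levels, where the multiplicity spaces are modules for a principal $W$--algebra of type $C$ (cf.\ \cite{CGL}). The critical level $k=-n-\frac12$ is excluded there, since the level of the $W$--algebra becomes infinite. At this level the centre of $V^k(\g)$ was recently determined in \cite{MN}, \cite{WX}. To our knowledge, no analogue of (\ref{rank1}) or of the duality was available for $n\ge2$.

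Denote by $E_\lambda$, $\lambda\in P_+$, the irreducible finite-dimensional $\g_0$--modules, and by $\VV(\lambda)$ the corresponding Weyl modules of level $k$. We obtain the following results for all $n\ge1$.
\begin{itemize}
\item The modules $\VV(\lambda)$ are irreducible, and (cf.\ Theorem \ref{branching})
\begin{equation}\label{dec}
L_k(\osp(1|2n))\cong\bigoplus_{\lambda\in P_+}(\dim E_\lambda)\,\VV(\lambda).
\end{equation}
\item The space $L_k(\g)$ has a second product, which makes it a simple vertex operator superalgebra $\cV_n$, with $\cV_1\cong\cV^{(2)}$. The categories of all $L_k(\g)$--modules and of all $\cV_n$--modules are isomorphic (cf.\ Theorem \ref{duality}).
\item The group $Sp(2n)$ acts on $\cV_n$ by automorphisms commuting with $\hg_0$, and the multiplicity space of $\VV(\lambda)$ is its irreducible representation of highest weight $\lambda$. The product of $L_k(\g)$ is $Y_{\cV_n}(e^{zf}a,z)$, where $f$ is a principal nilpotent element in the Lie algebra of this group (cf.\ Theorem \ref{symmetry}).
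\end{itemize}

The $L_k(\g)$--modules are the $\hg$--modules with one particular central character. A general central character is a self-adjoint differential operator $\mathcal P$ of order $2n$ over $\C((t))$, that is, an $Sp(2n)$--oper. In Section \ref{general} we extend the duality to all of them.
\begin{itemize}
\item Two operators which define isomorphic differential modules give isomorphic categories of smooth $\hg$--modules. The isomorphism is explicit and does not change the action of $\hg_0$ (cf.\ Theorem \ref{gauge}).
\item Up to parity, the irreducible modules on which $\g[t]$ acts locally finitely correspond bijectively to the operators having $2n$ independent solutions in $\C((t))$. Every one of them has the decomposition (\ref{dec}) (cf.\ Theorem \ref{spherical}).
\end{itemize}
The first of these statements is the analogue for $\osp(1|2n)$ of a conjecture made by E.~Frenkel and D.~Gaitsgory for simple Lie algebras \cite{FG1}. The classification in the second is parallel to \cite{FG2}. Finally, in Section \ref{ds} we show that the Drinfeld--Sokolov reduction of $\cV_n$ is the symplectic fermion algebra $\mathcal{SF}(n)$.

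\begin{table}[h]
\caption{The duality between $\widehat{\osp}(1|2n)$ at the critical level and $\cV_n$}
\begin{tabular}{l|l}
$\widehat{\osp}(1|2n)$ & $\cV_n$\\ \hline
$L_k(\g)$--modules & $\cV_n$--modules\\
modules with central character $\mathcal P$ & modules twisted by the connection of $\mathcal P$\\
any irreducible $\g[t]$--locally finite module & $\cV_n$ itself, up to parity
\end{tabular}
\end{table}

No free field realization is used. We show that the odd currents satisfy a differential equation of order $2n$ whose coefficients freely generate the centre. The group $Sp(2n)$ arises, in effect, as the differential Galois group of this equation.

Several ideas come from earlier work. Vertex algebras with a decomposition of the shape (\ref{dec}) are expected as large level limits of the kernel algebras of Creutzig and Gaiotto \cite{CG}. They are called affine Feigin--Tipunin algebras; see \cite{ACGY} for $\mathfrak{sl}(2)$ and the introduction of \cite{CDS} for conjectures in higher rank. The description of a vertex algebra with a large centre as a family over connections or opers, and the notion of a module twisted by a connection, are due to Feigin and Lentner \cite{FL1}, \cite{FL2}; see also \cite{CFS}. Our twisting construction is a variant of theirs, and is close to the pseudoautomorphisms of \cite{Li}.

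\section{Weyl modules for $\widehat{\spp}(2n)$ at level $-n-\frac12$}

\subsection{Notation}
We identify weights with vectors in $\C^n=\bigoplus\C\epsilon_i$, and write $\lambda\cdot\mu$ for the standard scalar product and $|\lambda|^2=\lambda\cdot\lambda$. The root system $\Delta$ of $\g_0$ consists of $\pm\epsilon_i\pm\epsilon_j$ $(i\neq j)$ and $\pm2\epsilon_i$. Let $W$ be its Weyl group. The invariant form on $\g$ is normalized by $(\lambda,\mu)=\frac12\lambda\cdot\mu$. It restricts to a symplectic form on the odd part $E=\g_1$, which is the natural $\g_0$--module $E_{\omega_1}$. The Weyl vectors of $\g_0$ and of $\g$ are
\[
\rho=(n,n-1,\dots,1),\qquad\sigma=(n-\tfrac12,n-\tfrac32,\dots,\tfrac12).
\]
The height of $\alpha\in\Delta$ is $\alpha\cdot\sigma$. Put $\mathsf a(\nu)=\sum_{w\in W}\sgn(w)e^{w\nu}$.

Unless stated otherwise, modules for $\hg$ and $\hg_0$ are smooth and of level $k=-n-\frac12$. Modules for vertex superalgebras are weak modules. Since $k+n+1=\frac12$, the Sugawara vector of $\g_0$ is $\omega=\sum_iJ^i(-1)J_i(-1)\vac$, where $J^i,J_i$ are dual bases of $\g_0$. Its central charge is $-n(2n+1)^2$, and we denote its Virasoro modes by $L(m)$. The lowest eigenvalue of $L(0)$ on $\VV(\lambda)$ is
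\[
h_\lambda=\tfrac12\big(|\lambda+\rho|^2-|\rho|^2\big).
\]
We have $h_{\omega_1}=n+\frac12$, $h_\lambda\ge\frac32$ for $\lambda\ne0$, and $2h_\lambda\equiv\sum_i\lambda_i\pmod2$.

\subsection{Complete reducibility}
Let $KL$ be the category of $\hg_0$--modules on which $\g_0[t]$ acts locally finitely.

\begin{prop}\label{ss}
Each $\VV(\lambda)$ is irreducible, and every $N$ in $KL$ decomposes as
\[
N=\bigoplus_{\lambda\in P_+}\Hom_{\g_0[t]}(E_\lambda,N)\otimes\VV(\lambda).
\]
\end{prop}

\begin{proof}
We follow Jantzen's method for generalized Verma modules \cite{J}. Let the level be $\kappa-n-1$, with $\kappa$ variable. Fix a basis $u_i$ of $\mathcal U^-=U(t^{-1}\g_0[t^{-1}])$ which is homogeneous for degree and weight, and let $\tau$ be the Chevalley anti-involution. For $X$ in the category $\mathcal O$ of $\g_0$, define an operator on the induced module $\widehat X=\mathcal U^-\otimes X$ by
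\[
\Gamma_X(v)=\sum_{\deg u_i=\deg v}u_i\otimes\tau(u_i)v .
\]
It preserves degree and weight and is natural in $X$. So its determinant on the subspace of degree $d$ and weight $\nu$ is a polynomial in $\kappa$ which is multiplicative in short exact sequences. Let $\mathrm{ord}(X)$ be the series whose coefficient of $q^de^\nu$ is the order of this polynomial at $\kappa=\frac12$.

Let $X$ be the Verma module of highest weight $\mu-\rho$, with Shapovalov form $b$. Then $\widehat X$ is an affine Verma module, say of highest weight $\Lambda$, and its Shapovalov form is $(1\otimes b)\Gamma_X$. By \cite{KK}, the determinant of this form in weight $\Lambda-\gamma$ is a nonzero constant times
\[
\prod_{\beta>0}\prod_{m\ge1}\big(2(\Lambda+\widehat\rho,\beta)-m(\beta,\beta)\big)^{\operatorname{mult}(\beta)\,p(\gamma-m\beta)},
\]
where $p$ is the affine partition function. By the same formula for $\g_0$, the factors with $\beta\in\Delta$ make up $\det(1\otimes b)$. The other factors therefore give $\det\Gamma_X$, first for generic $\mu$ and then for all $\mu$. In particular all our determinants are nonzero polynomials.

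Imaginary roots contribute powers of $\kappa$. The root $\alpha+j\delta$, $j\ge1$, contributes $2(\mu,\alpha)+2j\kappa-m(\alpha,\alpha)$. For integral $\mu$, this vanishes at $\kappa=\frac12$ exactly when $j=(\alpha,\alpha)l$, where $l=m-\langle\mu,\alpha^\vee\rangle$. Now put $\mu=\lambda+\rho$. The Weyl character formula gives
\[
\mathrm{ord}(E_\lambda)=\frac{\ch\mathcal U^-}{\mathsf a(\rho)}\sum_{\alpha\in\Delta}\ \sum_{\substack{l,m\ge1\\ m-l=\langle\mu,\alpha^\vee\rangle}}q^{(\alpha,\alpha)lm}\,\mathsf a(\mu-m\alpha).
\]
Since $s_\alpha(\mu-m\alpha)=\mu+l\alpha$, the terms $(\alpha,l,m)$ and $(-\alpha,m,l)$ cancel. Thus $\Gamma_{E_\lambda}$ is invertible at $\kappa=\frac12$. Every nonzero submodule of $\VV(\lambda)$ then meets $E_\lambda$, so $\VV(\lambda)$ is irreducible.

A finite-dimensional $\g_0[t]$--submodule of $N$ is killed by some $t^r\g_0[t]$, so its composition factors are among the $E_\lambda$. Hence $N$ is a sum of modules of finite length with factors $\VV(\lambda)$. It remains to split an extension $0\to\VV(\mu)\to N\to\VV(\lambda)\to0$. If $h_\lambda\le h_\mu$, the generalized $L(0)$--eigenspace of $N$ with eigenvalue $h_\lambda$ is killed by $t\g_0[t]$. A $\g_0$--equivariant lift of $E_\lambda$ to it gives a splitting. If $h_\lambda>h_\mu$, apply this to the contragredient extension.
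\end{proof}

\section{Decomposition of $L_k(\osp(1|2n))$}

In this section we prove (\ref{dec}). Let $V=V^k(\g)$, with translation operator $D$ and with the degree operator $H$ for which all currents have degree one. Parity in $V$ is determined by the weight, so every $\g_0$--submodule is $\Z_2$--graded. Let $Z=V^{\g[t]}$ be the centre and $Z_+$ its part of positive degree. For $u\in Z$ we write $uv=u_{(-1)}v$. We use the following result.

\begin{theorem}[\cite{MN}, {\cite[Theorem 5.3]{WX}}]\label{centre}
There are $\Phi_2,\Phi_4,\dots,\Phi_{2n}\in Z$, with $\deg\Phi_{2i}=2i$, such that $Z$ is the polynomial algebra in the $D^j\Phi_{2i}$, $j\ge0$.
\end{theorem}

By Proposition \ref{ss} we have $V=\bigoplus M_\lambda\otimes\VV(\lambda)$, where the $M_\lambda=\Hom_{\g_0[t]}(E_\lambda,V)$ are $Z$--modules graded by $H$. Put $d_\lambda(q)=\sum_\nu\dim(E_\lambda)_\nu\,q^{-\nu\cdot\sigma}$.

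\begin{lemma}\label{char}
We have $M_0=Z$ and $\ch M_\lambda=q^{h_\lambda}d_\lambda(q)\ch Z$.
\end{lemma}

\begin{proof}
The PBW theorem gives
\begin{equation}\label{pbw}
\sum_\lambda\ch M_\lambda\,\ch E_\lambda=\prod_{i=1}^n\prod_{m\ge1}(1+q^me^{\epsilon_i})(1+q^me^{-\epsilon_i}).
\end{equation}
Multiply by $\mathsf a(\rho)=\mathsf a(\sigma)\prod_i(e^{\epsilon_i/2}+e^{-\epsilon_i/2})$. By the Jacobi triple product identity, the right side becomes
\[
\mathsf a(\sigma)\,(q)_\infty^{-n}\sum_{\gamma\in(\frac12+\Z)^n}q^{|\gamma|^2/2-n/8}e^\gamma,\qquad(q)_\infty=\prod_{m\ge1}(1-q^m).
\]
The coefficient of $e^{\lambda+\rho}$ is
\begin{equation}\label{chM}
\ch M_\lambda=\frac{1}{(q)_\infty^{n}}\sum_w\sgn(w)q^{|\lambda+\rho-w\sigma|^2/2-n/8}
=\frac{q^{h_\lambda}}{(q)_\infty^{n}}\sum_w\sgn(w)q^{(\rho-w(\lambda+\rho))\cdot\sigma}.
\end{equation}
Hence $\ch M_\lambda=q^{h_\lambda}d_\lambda(q)\ch M_0$. As the exponents of $\g_0$ are $1,3,\dots,2n-1$,
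\[
\ch M_0=(q)_\infty^{-n}\prod_{\alpha>0}(1-q^{\alpha\cdot\sigma})=\prod_{i=1}^n\prod_{m\ge2i}(1-q^m)^{-1}.
\]
This is $\ch Z$ by Theorem \ref{centre}, and $Z\subset M_0$.
\end{proof}

Let $S\in Z$ be the quadratic Segal--Sugawara vector of $\g$. Its mode $S_{(1)}$ vanishes on $V$, and on every $V/Z_+V$--module.

\begin{lemma}\label{inv}
Let $N\ne0$ be a $\hg$--module which lies in $KL$ and is killed by $S_{(1)}$. Then $N^{\g[t]}\ne0$.
\end{lemma}

\begin{proof}
By smoothness and the PBW theorem, $N$ contains a nonzero finite-dimensional $\g[t]$--module. On it $t\g_0[t]$ acts nilpotently. So do the odd elements of $t\g[t]$, whose squares lie in $t\g_0[t]$. By Engel's theorem, $N$ contains a finite-dimensional irreducible $\g$--module killed by $t\g[t]$. If $\mu\in P_+$ is its highest weight, then $S_{(1)}$ acts on it by the Casimir eigenvalue $(\mu,\mu+2\sigma)$. This is positive unless $\mu=0$.
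\end{proof}

Put $\overline V=V/Z_+V$ and $\overline M_\lambda=M_\lambda/Z_+M_\lambda$.

\begin{theorem}\label{branching}
We have:
\begin{itemize}
\item[(1)] $\overline V$ is an irreducible $\hg$--module, so $\overline V=L_k(\g)$.
\item[(2)] $V$ and all $M_\lambda$ are free $Z$--modules.
\item[(3)] $L_k(\g)=\bigoplus_\lambda\overline M_\lambda\otimes\VV(\lambda)$ and $\ch\overline M_\lambda=q^{h_\lambda}d_\lambda(q)$. In particular (\ref{dec}) holds.
\end{itemize}
\end{theorem}

\begin{proof}
The $\g_0[t]$--invariants of $\overline V$ are $\overline M_0=\C\vac$. By Lemma \ref{inv} every nonzero submodule contains $\vac$, which proves (1).

Multiplication gives a surjection of $\hg$--modules $Z_d\otimes\overline V\to Z_{\ge d}V/Z_{>d}V$. On $\g_0[t]$--invariants it is the identity of $Z_d$, so its kernel is zero by Lemma \ref{inv}. Hence homogeneous lifts of a basis of $\overline M_\lambda$ form a $Z$--basis of $M_\lambda$. This proves (2), and (3) follows from Lemma \ref{char}.
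\end{proof}

\section{The vertex operator superalgebra $\cV_n$ and its duality with $L_k(\g)$}

\subsection{Twisting by a derivation}

\begin{lemma}\label{twist}
Let $(\mathcal A,Y)$ be a vertex superalgebra with translation operator $D$, and let $Q$ be an even derivation. Assume that for all $a,b\in\mathcal A$ there is $r\geq 0$ such that
\begin{equation}\label{bound}
z^rY(Q^ia,z)Q^jb\in\mathcal A[[z]]\quad\text{for all }i,j\ge0.
\end{equation}
\begin{itemize}
\item[(1)] The fields $Y(e^{zQ}a,z)$ define a vertex superalgebra $\mathcal A[Q]$ with translation operator $D+Q$. The operator $Q$ is a derivation of $\mathcal A[Q]$, and $\mathcal A[Q][-Q]=\mathcal A$.
\item[(2)] If $Q$ is locally nilpotent, then $Y_N(a,z)\mapsto Y_N(e^{zQ}a,z)$ is an isomorphism from the category of $\mathcal A$--modules to that of $\mathcal A[Q]$--modules.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{bound}), $Y(e^{zQ}a,z)b$ is a well-defined Laurent series. Also $(z-w)^r$ kills every supercommutator $[Y(Q^ia,z),Y(Q^jb,w)]$, which gives locality. The vacuum axioms are clear. Since $[D,Q]=0$,
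\[
[D+Q,Y(e^{zQ}a,z)]=Y(e^{zQ}(D+Q)a,z)=\partial_zY(e^{zQ}a,z).
\]
The new product again has $Q$ as a derivation satisfying (\ref{bound}), and $e^{zQ}e^{-zQ}=1$. This proves (1).

For (2), insert $e^{z_1Q}a$ and $e^{z_2Q}b$ in the Jacobi identity for $Y_N$. In the iterate term the delta function allows us to replace $z_1$ by $z_0+z_2$, and
\[
Y(e^{(z_0+z_2)Q}a,z_0)e^{z_2Q}b=e^{z_2Q}Y(e^{z_0Q}a,z_0)b.
\]
The result is the Jacobi identity over $\mathcal A[Q]$. The inverse functor is given by $-Q$.
\end{proof}

\subsection{The duality}
Consider the derivation
\[
\nabla=D-L(-1)
\]
of $V$. It commutes with $\hg_0$, raises the degree by one, kills $V^k(\g_0)$, and equals $D$ on $Z$. In particular it preserves the eigenspaces of $L(0)$. These are finitely generated $Z$--modules, and $\ker L(0)=Z$. For $u,v\in Z$ we have
\begin{equation}\label{sesq}
Y(ua,z)vb=(e^{zD}u)\,v\,Y(a,z)b.
\end{equation}
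Hence $-\nabla$ satisfies (\ref{bound}), and we can form $V'=V[-\nabla]$. We write its fields as
\[
Y'(a,z)=Y(e^{-z\nabla}a,z)=\sum_m a_{[m]}z^{-m-1},
\]
so that
\begin{equation}\label{modes}
a_{(m)}=\sum_{j\ge0}\frac1{j!}(\nabla^ja)_{[m+j]}.
\end{equation}
By (\ref{sesq}), the product $Y'$ is $Z$--bilinear. Its translation operator is $L(-1)$, so $\omega$ is a conformal vector of $V'$. The degree of $a_{[m]}b$ is $\deg a+\deg b-m-1$. Define
\[
\cV_n=V'/Z_+V=L_k(\g)[-\nabla].
\]

\begin{theorem}\label{duality}
We have:
\begin{itemize}
\item[(1)] The formula $Y'_N(a,z)=Y_N(e^{-z\nabla}a,z)$ defines an isomorphism between the categories of $L_k(\g)$--modules and $\cV_n$--modules, which does not change the underlying $\hg_0$--module. In particular, each of the two algebras is an irreducible module for the other.
\item[(2)] $\cV_n$ is a simple $\frac12\Z_{\ge0}$--graded vertex operator superalgebra with conformal vector $\omega$, and it has the decomposition (\ref{dec}).
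\item[(3)] $\cV_1\cong\cV^{(2)}$.
\end{itemize}
\end{theorem}

\begin{proof}
The eigenspaces of $L(0)$ in $L_k(\g)$ are finite-dimensional and graded by $H$. Since $\nabla$ preserves them and raises the degree, it is locally nilpotent on $L_k(\g)$. Now (1) and (2) follow from Lemma \ref{twist} and Theorem \ref{branching}.

Let $n=1$. Then $\ch\overline M_{\omega_1}=q+q^2$, so $\nabla^2x=0$ in $L_k(\g)$ for $x\in E$. Thus
\[
Y'(x,z)=Y(x,z)-zY(\nabla x,z),\qquad Y'(\nabla x,z)=Y(\nabla x,z).
\]
These span the four odd fields by which the simple algebra $\cV^{(2)}$ acts on $L_k(\g)$ in \cite[Theorem 5.1]{AW}. By (\ref{modes}), the vectors $x,\nabla x$ generate $\cV_1$. So both algebras are isomorphic to the vertex superalgebra generated by these local fields and the even currents.
\end{proof}

\section{The action of $Sp(2n)$}

In this section we explain the multiplicities in (\ref{dec}), and we recover the universal algebra $V$ from $\cV_n$.

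\subsection{A differential equation for the odd currents}
Let $M=M_{\omega_1}=\Hom_{\g_0[t]}(E,V)$. It is a free $Z$--module of rank $2n$, and $\nabla(ua)=(Du)a+u\nabla a$ for $u\in Z$, $a\in M$. Let $\xi\in M$ be given by $\xi(x)=x(-1)\vac$.

For $a,b\in M$ and $x,y\in E$, the vector $a(x)_{[2n]}b(y)$ lies in $\ker L(0)=Z$ and is $\g_0$--invariant in $x,y$. So we can define $\langle a,b\rangle\in Z$ by
\[
a(x)_{[2n]}b(y)=(x,y)\langle a,b\rangle.
\]
Skew-symmetry in $V'$ shows that the left side equals $b(y)_{[2n]}a(x)$. Thus $\langle\cdot,\cdot\rangle$ is a skew-symmetric $Z$--bilinear form. It lowers the degree by $2n+1$ and satisfies
\begin{equation}\label{horiz}
D\langle a,b\rangle=\langle\nabla a,b\rangle+\langle a,\nabla b\rangle.
\end{equation}

\begin{prop}\label{oper}
We have:
\begin{itemize}
\item[(1)] The vectors $\nabla^j\xi$, $0\le j<2n$, form a $Z$--basis of $M$, and $\langle\cdot,\cdot\rangle$ is a perfect pairing.
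\item[(2)] There are unique $s_1,\dots,s_n\in Z$, with $\deg s_i=2i$, such that
\begin{equation}\label{ode}
\Big(\nabla^{2n}+\sum_{i=1}^n\nabla^{n-i}s_i\nabla^{n-i}\Big)\xi=0.
\end{equation}
\item[(3)] $Z$ is the polynomial algebra in the $D^js_i$, $j\ge0$.
\end{itemize}
\end{prop}

\begin{proof}
(1) For degree reasons, $\langle\nabla^i\xi,\nabla^j\xi\rangle=0$ when $i+j<2n-1$. Expand $x_{(1)}y=k(x,y)\vac$ by (\ref{modes}) and take the component in $\ker L(0)$. We get
\[
\langle\nabla^{2n-1}\xi,\xi\rangle=(2n-1)!\,k\ne0.
\]
By (\ref{horiz}), all the entries with $i+j=2n-1$ are equal to this number up to sign. So the Gram matrix is invertible over $Z$. Since $M$ is free of rank $2n$, (1) follows.

(2) By (1) there is a unique monic operator $\mathcal P=\sum_{j=0}^{2n}c_j\nabla^j$, $c_j\in Z$, which kills $\xi$. It is homogeneous. Let $\eta_0,\dots,\eta_{2n-1}$ be the dual basis of $M^*=\Hom_Z(M,Z)$, and put $\eta_{-1}=0$. The dual connection is $\nabla\eta_j=-\eta_{j-1}+c_j\eta_{2n-1}$. Hence the adjoint operator $\mathcal P^*=\sum_j(-\nabla)^jc_j$ kills $\eta_{2n-1}$.

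The isomorphism $M\to M^*$ given by the pairing commutes with $\nabla$, and sends $\xi$ to a nonzero constant multiple of $\eta_{2n-1}$. So $\mathcal P^*\xi=0$, and $\mathcal P^*=\mathcal P$ by uniqueness. A nonzero self-adjoint operator has even order. Subtracting leading terms successively, we obtain the form (\ref{ode}).

(3) Write $\bar v$ for the image of $v$ in $V/C_2(V)=S(\g_0)\otimes\bigwedge(\g_1)$. For $a\in M$,
\[
(\nabla a)(x)=Da(x)-2\sum_iJ^i(-1)a(J_ix).
\]
Let $\mathbf X=-2\sum_iJ^i\otimes J_i\in S(\g_0)\otimes\operatorname{End}E$ be the generic matrix of $\spp(E)$. Extending $\bar a$ linearly over $S(\g_0)$, we get
\begin{equation}\label{symbol}
\overline{\nabla a}=\bar a\circ\mathbf X.
\end{equation}
Let $s_i^0$ be the component of $\bar s_i$ in $S(\g_0)$. The part of the image of (\ref{ode}) which is linear in $\g_1$ reads $\mathbf X^{2n}+\sum_is_i^0\mathbf X^{2n-2i}=0$. Since $\mathbf X$ has distinct eigenvalues, the $s_i^0$ are the coefficients of its characteristic polynomial. They are therefore basic invariants of $\g_0$.

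It follows that the $s_i$ are algebraically independent in $Z/(DZ)$. By Theorem \ref{centre}, this quotient is a polynomial algebra with generators of degrees $2,4,\dots,2n$. Comparing characters, we see that the $s_i$ generate it. By induction on the degree the $D^js_i$ generate $Z$, and by comparing characters again they are algebraically independent.
\end{proof}

\subsection{Horizontal forms}
Put $b_j=\nabla^{j-1}\xi$ for $1\le j\le n+1$, and
\[
b_{n+i+1}=\nabla b_{n+i}+s_ib_{n+1-i}\qquad(1\le i\le n).
\]
Then $\deg b_j=j$, the vectors $b_1,\dots,b_{2n}$ form a $Z$--basis of $M$, and (\ref{ode}) says that $b_{2n+1}=0$. Let $U$ be their span over $\C$. Define $f\in\operatorname{End}U$ by $fb_j=b_{j+1}$. Let $e_i\in\operatorname{End}U$ send $b_{n+i}$ to $b_{n+1-i}$ and kill the other basis vectors. On $M=Z\otimes U$ we have
\[
\nabla=D\otimes1+A,\qquad A=f-\sum_{i=1}^ns_ie_i.
\]
Call a $Z$--multilinear form $\phi:M^r\to Z$ \emph{horizontal} if
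\[
D\phi(a_1,\dots,a_r)=\sum_j\phi(a_1,\dots,\nabla a_j,\dots,a_r).
\]

\begin{lemma}\label{galois}
The pairing restricts to a $\C$--valued symplectic form on $U$, and $f,e_i\in\spp(U)$. The restriction of any horizontal form to $U^r$ is $\C$--valued and invariant under $G=Sp(U)$.
\end{lemma}

\begin{proof}
Suppose that some value $\phi(b_{j_1},\dots,b_{j_r})$ is not constant. Among the variables $D^ms_i$ occurring in these values, choose one with $m$ maximal. Then $D^{m+1}s_i$ occurs in one of the $D\phi(b_{j_1},\dots,b_{j_r})$. It cannot occur on the right side of the horizontality equation, because $A$ contains no derivatives of the $s_i$. Hence $\phi$ is $\C$--valued on $U^r$. As $1,s_1,\dots,s_n$ are linearly independent, the equation now says that $f$ and all $e_i$ annihilate $\phi|_{U^r}$. Applied to $\langle\cdot,\cdot\rangle$, this gives the first assertion.

It remains to show that $f$ and the $e_i$ generate $\spp(U)$. An element orthogonal to $[f,\spp(U)]$ under the trace form commutes with $f$, so it is an odd polynomial in $f$. Since $\tr(f^{2j-1}e_i)=\delta_{ij}$, we get $\spp(U)=[f,\spp(U)]+\sum_i\C e_i$. As $\operatorname{ad}f$ is nilpotent, the elements $(\operatorname{ad}f)^me_i$ span $\spp(U)$.
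\end{proof}

\subsection{The structure of $\cV_n$ and $V^k(\g)$}
Let $U_\lambda$ be the irreducible $G$--module of highest weight $\lambda$. For a commutative algebra $R$, we give $R\otimes\cV_n$ the $R$--bilinear extension of the product $Y'$.

\begin{theorem}\label{symmetry}
We have:
\begin{itemize}
\item[(1)] $\cV_n$ is generated by the space $U\otimes E$ of odd vectors $a(x)$ of conformal weight $n+\frac12$. The action of $G$ on $U$ extends to an action on $\cV_n$ by automorphisms commuting with $\hg_0$.
\item[(2)] There is an isomorphism $V'\cong Z\otimes\cV_n$ under which $\nabla=D\otimes1+A$. Hence
\[
V^k(\g)\cong(Z\otimes\cV_n)[D\otimes1+A],\qquad L_k(\g)=\cV_n[f].
\]
\item[(3)] As a module for $G$ and $\hg_0$,
\[
\cV_n\cong\bigoplus_{\lambda\in P_+}U_\lambda\otimes\VV(\lambda).
\]
In particular $\cV_n^G=L_k(\g_0)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mathcal T$ be the tensor algebra of $U\otimes E\otimes\C[t^{\pm1}]$. It acts on $V$, with $a\otimes x\otimes t^m$ acting as $a(x)_{[m]}$. The odd currents generate $\hg$. So by (\ref{modes}), every $\mathcal T$--stable $Z$--submodule of $V$ is a $\hg$--submodule. In particular $\cV_n$ is an irreducible $\mathcal T$--module, and the vertex subalgebra $\cV^\circ=\mathcal T\vac$ of $V'$ satisfies $Z\cV^\circ=V$.

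Let $\varepsilon:V\to Z$ be the projection onto $\ker L(0)$ along the other eigenspaces. For fixed $x_j\in E$ and $m_j\in\Z$, the form
\[
(a_1,\dots,a_r)\mapsto\varepsilon\big(a_1(x_1)_{[m_1]}\cdots a_r(x_r)_{[m_r]}\vac\big)
\]
on $M^r$ is horizontal, because $\nabla$ is a derivation of $V'$ commuting with $\varepsilon$. By Lemma \ref{galois}, $\theta\mapsto\varepsilon(\theta\vac)$ is a $\C$--valued $G$--invariant functional on $\mathcal T$.

\smallskip
(1) By irreducibility, the annihilator of $\vac\in\cV_n$ in $\mathcal T$ is $\{\theta:\varepsilon(\mathcal T\theta\vac)=0\}$. It is $G$--stable, so $G$ acts rationally on $\cV_n$. We have $g\vac=\vac$ and $g\,a(x)_{[m]}g^{-1}=(ga)(x)_{[m]}$. Since $U\otimes E$ generates $\cV_n$, the action is by automorphisms, and it preserves conformal weights.

The subspace of conformal weight one is $\g_0$. An element $J$ of it is determined by the action of $J_{[0]}$ on $U\otimes E$, which commutes with $G$. So $G$ fixes $\g_0$.

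\smallskip
(2) Let $I=\cV^\circ\cap Z_+V$. Then $\varepsilon(I)\subset\C\cap Z_+=0$. So $ZI$ is a $\hg$--submodule which meets $Z$ trivially, and $I=0$ by Lemma \ref{inv}. Thus $\cV^\circ$ is a graded complement of $Z_+V$, and $\cV^\circ\cong\cV_n$. It contains $\g_0$, since $Z_+V$ is zero in degree one. By Theorem \ref{branching}(2), multiplication $Z\otimes\cV^\circ\to V'$ is an isomorphism. The derivations $\nabla$ and $D\otimes1+A$ agree on the generators $Z$ and $U\otimes E$, so they are equal.

\smallskip
(3) Let $\mathsf h b_j=(j-n-\frac12)b_j$. Since $\langle b_i,b_j\rangle=0$ unless $i+j=2n+1$, we have $\mathsf h\in\spp(U)$. The derivations $\mathsf h$ and $H-L(0)$ of $\cV_n$ agree on generators. So Theorem \ref{branching}(3) gives
\begin{equation}\label{htrace}
\tr(q^{\mathsf h}|\overline M_\lambda)=d_\lambda(q)=\tr(q^{\mathsf h}|U_\lambda).
\end{equation}

For $\mu\in P_+$ let $P(\mu)=\{\mu\pm\epsilon_i\}\cap P_+$, so that $E\otimes E_\mu=\bigoplus_{\nu\in P(\mu)}E_\nu$. Let $\pi:\cV_n\to\bigoplus_\nu\overline M_\nu\otimes E_\nu$ be the projection onto the top components of the Weyl modules. Consider the $G$--homomorphism
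\[
\Theta:U\otimes\overline M_\mu\to\Hom_{\g_0}\Big(E\otimes E_\mu,\bigoplus_\nu\overline M_\nu\otimes E_\nu\Big)\cong\bigoplus_{\nu\in P(\mu)}\overline M_\nu,
\]
\[
\Theta(a\otimes c)(x\otimes y)=\sum_m\pi\big(a(x)_{[m]}c(y)\big).
\]
The terms of this sum have different conformal weights, and only finitely many are nonzero. We claim that $\Theta$ is injective.

Let $\Theta(\sum_ia_i\otimes c_i)=0$, with the $c_i$ linearly independent. The vectors $\sum_ia_i(x)_{[m]}c_i(y)$, for all $x,y,m$, span a $\g_0[t]$--submodule killed by $\pi$. By Proposition \ref{ss}, a nonzero $\g_0[t]$--submodule meets the sum of the top components. Therefore
\begin{equation}\label{vanish}
\sum_iY'(a_i(x),z)c_i(y)=0.
\end{equation}
We continue as in \cite{DM}. For homogeneous $v\in\cV_n$, locality and (\ref{vanish}) show that a power of $z-w$ kills $\sum_iY'(a_i(x),z)Y'(v,w)c_i(y)$. This series lies in $\cV_n((z))((w))$, so it is zero. Hence (\ref{vanish}) remains true when the $c_i(y)$ are replaced by $\theta c_i(y)$, for any $\theta\in\mathcal T$. For $y\ne0$ the $c_i(y)$ are linearly independent, and $\operatorname{End}_{\mathcal T}\cV_n=\C$. By the density theorem, for each $j$ we can arrange $\theta c_i(y)=\delta_{ij}\vac$. This gives $a_j(x)=0$ and proves the claim.

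By (\ref{htrace}) the source and target of $\Theta$ have the same dimension, so $\Theta$ is an isomorphism. Suppose that $\overline M_\mu\cong U_\mu$, which is true for $\mu=0$. Then each $\overline M_\nu$ with $\nu\in P(\mu)$ is a sum of modules $U_{\nu'}$ with $\nu'\in P(\mu)$. The $d_{\nu'}(q)$ are linearly independent, since their top degrees $\nu'\cdot\sigma$ are distinct. So (\ref{htrace}) forces $\overline M_\nu\cong U_\nu$. Assertion (3) follows by induction on $\sum_i\lambda_i$.
\end{proof}

\section{Generalization to arbitrary central characters}\label{general}

\subsection{Opers and twisted modules}
Let $K=\C((t))$ and $\partial=d/dt$. For $\chi=(\chi_1,\dots,\chi_n)\in K^n$, let $\mathcal C_\chi$ be the category of $\hg$--modules on which $Y(s_i,z)=\chi_i(z)$ for all $i$. By Schur's lemma every irreducible $\hg$--module lies in some $\mathcal C_\chi$. The category $\mathcal C_0$ is that of $L_k(\g)$--modules. Put
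\[
\mathcal P_\chi=\partial^{2n}+\sum_i\partial^{n-i}\chi_i\partial^{n-i},\qquad A_\chi=f-\sum_i\chi_ie_i.
\]
By Proposition \ref{oper}(3), $s_i\mapsto\chi_i$ defines a homomorphism of differential algebras $\chi:Z\to K$. We obtain a differential module
\[
M_\chi=K\otimes_ZM=(K\otimes U,\ \partial+A_\chi)\cong K[\partial]/K[\partial]\mathcal P_\chi.
\]
View $K$ as a commutative vertex algebra with translation operator $\partial$. The \emph{central reduction} $V_\chi=K\otimes_ZV$ is a quotient of the tensor product of the vertex superalgebras $K$ and $V$.

For $B\in K\otimes\spp(U)$, the derivation $\partial+B$ of $K\otimes\cV_n$ preserves conformal weights, so it satisfies (\ref{bound}). In the spirit of \cite{FL2}, a \emph{$(\partial+B)$--twisted $\cV_n$--module} is a module for $(K\otimes\cV_n)[\partial+B]$ on which $Y(\varphi,z)=\varphi(z)$ for all $\varphi\in K$. For $B=0$ this is the same as a $\cV_n$--module.

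\begin{theorem}\label{gauge}
Let $\chi,\chi'\in K^n$. We have:
\begin{itemize}
\item[(1)] $V_\chi\cong(K\otimes\cV_n)[\partial+A_\chi]$. The category $\mathcal C_\chi$ is nonzero, and it is isomorphic to the category of $(\partial+A_\chi)$--twisted $\cV_n$--modules.
\item[(2)] The following conditions are equivalent:
\begin{itemize}
\item[(a)] the differential modules $M_\chi$ and $M_{\chi'}$ are isomorphic;
\item[(b)] $g(\partial+A_{\chi'})g^{-1}=\partial+A_\chi$ for some $g\in G(K)$;
\item[(c)] there is an isomorphism $V_{\chi'}\to V_\chi$ which is the identity on $K$ and on $\g_0$.
\end{itemize}
\item[(3)] Under these conditions there is an isomorphism of categories $\mathcal C_\chi\to\mathcal C_{\chi'}$. It keeps the $\hg_0$--module $N$, and defines the new odd currents by
\[
x^{\mathrm{new}}(z)=\sum_{j=1}^{2n}g_j(z)\,Y_N(b_j(x),z),\qquad\text{where } gb_1=\sum_jg_jb_j.
\]
\end{itemize}
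\end{theorem}

\begin{proof}
(1) By Theorem \ref{symmetry}(2), the map $\chi\otimes1:Z\otimes\cV_n\to K\otimes\cV_n$ intertwines $\nabla$ with $\partial+A_\chi$. So it is a homomorphism $V\to(K\otimes\cV_n)[\partial+A_\chi]$. Its $K$--linear extension to $V_\chi$ is bijective. Any $V$--module becomes a module for the tensor product of $K$ and $V$ by $Y(\varphi\otimes v,z)=\varphi(z)Y(v,z)$. This action factors through $V_\chi$ exactly when the module lies in $\mathcal C_\chi$, which identifies the two categories.

The proof that $\mathcal C_\chi\ne0$ is the usual one for Lie algebras (cf.\ \cite{FG1}). Choose $r\ge1$ with $\chi_i\in t^{-2ir}\C[[t]]$ for all $i$, and let $N_r$ be induced from the trivial $t^r\g[t]$--module. A field of degree $d$ has a pole of order at most $rd$ on vectors killed by $t^r\g[t]$, by induction on normally ordered products. So $(s_i)_{(m)}=0$ on $N_r$ for $m\ge2ir$.

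Filter $N_r$ by giving the even and odd generators of $\hg$ the orders $3$ and $2$. The associated graded space is $S(\g_0[t^{\pm1}]/t^r\g_0[t])$ tensored with an exterior algebra. The central operators $(s_i)_{(m)}$, $m<2ir$, act on it as multiplication by the coefficients of the basic invariants $s_i^0$, evaluated on $t^{-r}\g_0[[t]]$. By \cite{EF}, these coefficients are algebraically independent, and the symmetric algebra is free over the algebra which they generate. Hence $N_r$ is free over $\C[(s_i)_{(m)}:m<2ir]$, and its fibre at $\chi$ is a nonzero object of $\mathcal C_\chi$.

\smallskip
(2) Let $g:M_{\chi'}\to M_\chi$ be an isomorphism and $g^*$ its adjoint. The algebra of endomorphisms of the differential module $M_{\chi'}$ is finite-dimensional over $\C$. So $g^*g$ has a square root $y$ which is a polynomial in $g^*g$, and $gy^{-1}$ is a symplectic isomorphism. Thus (a) implies (b).

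An element $g$ as in (b) acts on $K\otimes\cV_n$ as an automorphism fixing $K$ and $\g_0$. It intertwines the two derivations, because it does so on generators. By (1), this gives (c).

An isomorphism as in (c) is $K$--linear and commutes with $\hg_0$ and with the translation operators. So it commutes with $D-L(-1)$. Applying $\Hom_{\g_0[t]}(E,\cdot)$ we obtain (a).

\smallskip
(3) Pull back modules along the isomorphism $g:V_{\chi'}\to V_\chi$.
\end{proof}

\begin{remark}
Part (2) is a converse to part (3) at the level of vertex superalgebras. We do not claim that an abstract equivalence between $\mathcal C_\chi$ and $\mathcal C_{\chi'}$ forces $M_\chi\cong M_{\chi'}$.
\end{remark}

\subsection{Modules in the category $KL$}

\begin{theorem}\label{spherical}
The category $\mathcal C_\chi$ contains a nonzero module from $KL$ if and only if the equation $\mathcal P_\chi y=0$ has $2n$ linearly independent solutions in $K$. In that case all such modules are completely reducible, and up to parity exactly one of them is irreducible. It has the decomposition (\ref{dec}) over $\hg_0$.
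\end{theorem}

\begin{proof}
The condition on $\mathcal P_\chi$ means that the differential module $M_\chi$ is trivial. Let $N\ne0$ lie in $\mathcal C_\chi$ and in $KL$. By Proposition \ref{ss}, $L(0)$ is diagonalizable on $N$, and its eigenvalues on the weight space $N_\nu$ lie in $\frac12\sum_i\nu_i+\Z$. So the fields $Y_N(a(x),z)$, for $a\in M_\chi$ and $x\in E$, shift these eigenvalues by elements of $\frac12+\Z$.

Take $v\in N$ and $v'\in N^*$ with $L(0)v=hv$, $v'\circ L(0)=h'v'$ and $h'-h\in\frac12+\Z$. Define a $K$--linear map $F:M_\chi\to K$ by
\[
F(a)=t^{\,h-h'+n+1/2}\,v'\big(Y_N(a(x),t)v\big).
\]
The identities
\[
[L(0),Y_N(w,t)]=Y_N((L(0)+tL(-1))w,t),\qquad\partial Y_N(w,t)=Y_N((L(-1)+\nabla)w,t)
\]
give $\partial F(a)=F(\nabla a)$.

Suppose that $a$ is killed by all these maps $F$. Then every $a(x)$ lies in the kernel of $Y_N$, which is an ideal of $V_\chi$. This ideal is stable under the operators $b(y)_{[2n]}$, so it contains $\langle b,a\rangle\in K$ for all $b\in M_\chi$. Nonzero elements of $K$ act nontrivially on $N$, so $a=0$. Thus the horizontal functionals span the dual of $M_\chi$, and $M_\chi$ is trivial.

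Conversely, let $M_\chi$ be trivial. This is the case for $\mathcal P_0=\partial^{2n}$. By Theorems \ref{gauge} and \ref{duality} we may therefore replace $\mathcal C_\chi$ by the category of $\cV_n$--modules, without changing the action of $\hg_0$. Let $N$ be a $\cV_n$--module in $KL$. The space $N^0=N^{\g_0[t]}$ is killed by $L(-1)$, so it consists of vacuum-like vectors (cf.\ \cite[Section 4.7]{LL}). We get a homomorphism $\cV_n\otimes N^0\to N$, $a\otimes v\mapsto a_{[-1]}v$, which is bijective on $\g_0[t]$--invariants. By Proposition \ref{ss}, its kernel and cokernel have no such invariants. They are $L_k(\g)$--modules, so they vanish by Lemma \ref{inv}.
\end{proof}

In particular, (\ref{dec}) holds for every irreducible highest weight $\hg$--module of critical level whose top component is finite-dimensional.

\subsection{Highest weight and relaxed modules}
For an irreducible $\g$--module $X$, let $L_k^\g(X)$ be the irreducible $\Z_{\ge0}$--graded $\hg$--module with top component $X$. The next result extends the classification in \cite[Section 6]{AW}.

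\begin{prop}
$L_k^\g(X)$ is an $L_k(\g)$--module if and only if $X$ has the central character of the trivial $\g$--module. It is then an irreducible $\cV_n$--module. Up to parity, $L_k(\g)$ has exactly $2^nn!$ irreducible highest weight modules, with highest weights $w\sigma-\sigma$, $w\in W$.
\end{prop}

\begin{proof}
The modes of $s_i$ which change the degree vanish on $L_k^\g(X)$, by irreducibility. The remaining mode acts on $X$ through a central element $z_i\in U(\g)$ with symbol $\bar s_i$, and $z_i$ kills the trivial module. The Harish-Chandra map, with shift by $\sigma$, identifies the centre of $U(\g)$ with the algebra of $W$--invariant polynomials (cf.\ \cite[Proposition 2.3]{WX}). Since the $s_i^0$ are basic invariants, the $z_i$ generate this centre. The assertions follow from this and from Theorem \ref{duality}.
\end{proof}

\section{Reduction to symplectic fermions}\label{ds}

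Let $H_{DS}$ be the principal Drinfeld--Sokolov reduction for $\hg_0$. The reduction of $\VV(\lambda)$ is concentrated in cohomological degree zero, and its character is the last expression in (\ref{chM}) (cf.\ \cite{AF}). The algebra $H_{DS}(\VV(0))$ is isomorphic to $\mathcal{SF}(n)^{Sp(2n)}$ (cf.\ \cite[Theorem 5.1]{KaL}). We now obtain all of $\mathcal{SF}(n)$ from $\cV_n$.

\begin{prop}
We have $H_{DS}(\cV_n)\cong\mathcal{SF}(n)$ and $H_{DS}(L_k(\g))\cong\mathcal{SF}(n)[f]$.
\end{prop}

\begin{proof}
The BRST differential involves only $\hg_0$ and the ghosts. So the two algebras have the same complex, and the second assertion follows from the first. By (\ref{pbw}), the character of $H_{DS}(\cV_n)$ is $\prod_{m\ge1}(1+q^m)^{2n}$. Its subspace of weight one comes from $\lambda=\omega_1$, so it is odd.

Let $x\in E$ be a highest weight vector. The vectors $a(x)$, $a\in U$, are cocycles of weight one. Hence, in cohomology,
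\[
Y'(a(x),z)b(x)\sim c\,\langle a,b\rangle z^{-2}
\]
for a constant $c$, by $G$--invariance. If $c\ne0$, these classes generate the simple algebra $\mathcal{SF}(n)$, and the characters agree. By (\ref{modes}), the class of $v=x_{(0)}\nabla^{2n-2}x$ is $c\langle b_2,b_{2n-1}\rangle\vac$. It therefore suffices to show that $v$ is not a coboundary.

Let $F\in\g_0$ be the principal nilpotent element for which the constraints of the reduction are $J=(F,J)$, $J\in\mathfrak n_+$. Since $s_i^0(F)=0$, there is a character of the $C_2$--algebra of the complex of $L_k(\g)$ which sends $J\in\g_0$ to $(F,J)$ and kills $\g_1$ and the ghosts. It kills the differentials of the generators, and hence all coboundaries. By (\ref{symbol}), its value on $v$ is a nonzero multiple of
\[
(F,[x,F^{2n-2}x])=\pm(x,F^{2n-1}x)\ne0.\qedhere
\]
\end{proof}

For $n=1$, the formulas of \cite[Section 3]{AW} identify $\mathcal{SF}(1)[f]$ with the algebra $\overline F$ introduced there. Thus Lemma \ref{twist} also extends the duality between $\overline F$ and $\mathcal{SF}(1)$ to every rank and to all modules.

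\end{document}
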